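\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\Rdb}{\mathbb R}
\newcommand{\Kdb}{\mathbb K}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[The ordered Shilov boundary for arbitrary embeddings]{The ordered noncommutative Shilov boundary for arbitrary positive embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal property of Blecher and Neal's ordered noncommutative Shilov boundary carries a minimality hypothesis on the embedding, which is known to be superfluous when the cone spans densely. We determine exactly when such a boundary exists for all embeddings. An ordered operator space has a C*-envelope, universal for all completely positive complete isometries, if and only if its cone has zero left and right annihilators in the injective envelope. We also express this condition by matrix norms alone. If it fails, there are at least continuum many minimal C*-covers. The corresponding existence problems are solved for ternary envelopes, for spaces with an involution, and for complete order embeddings.
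\end{abstract}

\maketitle

\section{Introduction}

This paper is about the smallest C*-algebra, or the smallest ternary ring of operators (TRO), that an operator space $X$ can generate when the elements of a given cone $\cc$ are required to be positive. Without the cone there is always a smallest TRO, the ternary envelope $\cT(X)$ of Hamana \cite{Ham2}. If $W$ is the TRO generated by a completely isometric copy $i(X)$ of $X$, then there is a canonical ternary morphism $\theta : W \to \cT(X)$. Blecher and Neal \cite{BN} asked whether $\theta$ can be made completely positive. Their main theorem \cite[Theorem 5.3]{BN} equips $\cT(X)$ with a cone, giving the \emph{ordered ternary envelope} $\cT^o(X)$, for which this is so \emph{provided that} the cone of $W$ is the smallest natural cone containing $i(\cc)$. They point out that some proviso is needed even for $X = \Cdb$. They also show that none is needed if $\cc$ spans a dense subspace, and that then the boundary is a C*-algebra and $\theta$ is a $*$-homomorphism \cite[Corollary 5.4]{BN}. The involutive versions are Theorems 2.2 and 2.3 of \cite{BKNW}.

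The question has returned with the recent work on nonunital operator systems. For a selfadjoint space of operators, Chatzinikolaou, Kakariadis, Kim and Paraskevas \cite{CKKP} distinguish three classes of $*$-linear complete isometries. The class $\cF_1$ consists of the completely positive ones, $\cF_2$ of the complete order embeddings, and $\cF_3$ of those which remain complete order embeddings on Werner's unitization \cite{We}. Connes and van Suijlekom showed that $\cF_3$ always has a terminal object $\partial\cF_3$, while $\cF_2$ need not \cite[Theorem 2.25, Remark 2.27]{CS}; see also \cite{KKM}. The existence results recorded in \cite{CKKP} for the two larger classes are that $\partial \cF_1$ exists if the cone spans densely \cite{BKNW}, and that $\partial\cF_2$ exists under the stronger hypothesis of complete approximate $1$-generation. We know of no earlier condition which is both necessary and sufficient, with or without an involution. We supply such conditions here.

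In Section 2 we attach to $\cc$ a tripotent $u$ in the injective envelope $I(X)$, and prove a lemma which recovers operator inequalities from matrix norms. Section 3 treats TROs. There is one explicit set $\pp \subset \cT(X)$ which contains $\theta(W_+)$ for \emph{every} embedding, and an unrestricted ordered boundary exists precisely when $\pp$ is a proper convex cone (Theorem \ref{tern}). This cone may be strictly larger than that of $\cT^o(X)$.

Section 4 contains the main result, Theorem \ref{main}. A C*-algebra which is universal for all completely positive complete isometries exists if and only if $u$ is unitary. This can be read off from the open tripotent of $\cT^o(X)$, or from inequalities between matrix norms in $X$. The theorem contains both \cite[Corollary 5.4]{BN} and the Arveson--Hamana theorem for unital operator spaces \cite{Ar,Ham1}, where the cone is a single ray.

In Section 5 we classify the minimal C*-covers of a space with an involution, and so decide when $\partial\cF_1$ exists. The criterion is different here, and it can hold even for the zero cone. In Section 6 we show that, in each of our settings, a boundary for complete order embeddings exists exactly when the previous one does and $X$ is maximally ordered. In particular $\partial\cF_2 = \partial\cF_1$ whenever the former exists.

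We now fix notation; \cite{BLM,Pau} are our general references. Throughout, $X \neq (0)$ is an operator space with an \emph{operator space cone} $\cc = (\cc_n)$ in the sense of \cite{BN}. Thus $\cc_n$ is a cone in $M_n(X)$, the diagonal entries of members of $\cc_n$ lie in $\cc_1$, and some complete isometry of $X$ into a C*-algebra is completely positive. A single cone $\cc_1$ is covered by letting $\cc_n$ consist of diagonal matrices. Maps and multiplications are applied to matrices entrywise, without change of notation.

A \emph{C*-cover} is a completely positive complete isometry $i : X \to A$ whose range generates the C*-algebra $A$. It \emph{dominates} a C*-cover $\kappa : X \to C$ if $\kappa = \pi \circ i$ for a $*$-homomorphism $\pi$. It is \emph{minimal} if every such $\pi$ is injective. Every C*-cover dominates a minimal one, by Zorn's lemma applied to the ideals $J$ for which $X \to A/J$ is completely isometric. A \emph{C*-envelope} is a C*-cover dominated by all others. We write $A^+$ for $A$ with a new identity adjoined, whether or not $A$ is unital.

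A \emph{natural cone} in a TRO $Z$ is the inverse image of $B_+$ under a one-to-one ternary morphism of $Z$ into a C*-algebra $B$. We use the following from \cite{BN}. Positive ternary morphisms between naturally ordered TROs are completely positive (Corollary 2.2). Natural cones correspond, preserving order, to open tripotents in $Z''$ (Corollary 2.8). The cone of $\cT^o(X)$ is the smallest natural cone containing $\cc_1$, its matrix cones contain the $\cc_n$, and its open tripotent is the supremum $v$ of the range tripotents $r(c)$, $c \in \cc_1$ (Lemma 5.2 and the discussion following it).

The injective envelope $I(\cR)$ of a unital operator system $\cR$ is a unital C*-algebra \cite{Ham1}. It is \emph{rigid}: the only unital completely positive (ucp) self-map fixing $\cR$ is the identity. It is \emph{essential}: a ucp map on $I(\cR)$ which is a complete order embedding on $\cR$ is one on $I(\cR)$. Being injective it is an AW*-algebra \cite{SW}, so that every subset has left, right and central support projections. We write $\cS(X)$ for the Paulsen system of $X$, and $\cI = I(\cS(X))$. This algebra has four corners $I_{kl}$, and we regard $X \subset \cT(X) \subset I(X) = I_{12}$ (see \cite[Sections 4.4 and 8.3]{BLM}). Replacing $X$ and $\cc$ by their adjoints interchanges $I_{11}$ and $I_{22}$, and leaves the algebras of the C*-covers unchanged. So every statement below has a mirror image, which we use freely.

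The following is essentially due to Hamana.

\begin{lemma} \label{mult}
If $\cR$ is a unital operator subsystem of a C*-algebra $B$, then there is a ucp map $\Phi : B \to I(\cR)$ fixing $\cR$. Any such map has $C^*(\cR)$ in its multiplicative domain.
\end{lemma}

\begin{proof}
Existence is injectivity. Represent $B$ unitally on $H$, extend $\Phi$ to $B(H)$, and extend the inclusion of $\cR$ to a ucp map $\Psi : I(\cR) \to B(H)$. By rigidity $\Phi\Psi$ is the identity. For $s \in \cR$ the Schwarz inequality gives $s^*s = \Phi\Psi(s^*s) \geq \Phi(\Psi(s)^*\Psi(s)) \geq s^*s$, the outer products being those of $I(\cR)$.
\end{proof}

For a C*-cover $i : X \to A$ we apply this to the copy of $\cS(X)$ in $M_2(A^+)$, and call the resulting $\Phi : M_2(A^+) \to \cI$ a \emph{boundary map} for $i$. It preserves corners, say $\Phi = [\phi_{kl}]$, and $\phi_{12} \circ i$ is the identity on $X$. We write $E_{kl}$ for the matrix units.

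\section{Natural cones and the support tripotent}

Call a subset $S$ of a TRO \emph{aligned} if $z^*w = |z||w|$ for all $z, w \in S$. A ternary morphism $\pi$ induces a $*$-homomorphism $z^*w \mapsto \pi(z)^*\pi(w)$, which is one-to-one if $\pi$ is \cite[Corollary 8.3.5]{BLM}. So ternary morphisms preserve aligned sets. The next lemma is a reformulation of ideas in \cite[Proposition 2.3, Lemma 3.7]{BN} and \cite[Lemma 2.1]{AH}.

\begin{lemma} \label{align}
For a subset $S$ of a TRO $Z \subset B(K,H)$, the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is contained in a natural cone.
\item[(ii)] $S$ is aligned.
\item[(iii)] There is a partial isometry $d \in B(K,H)$ with $d|z| = z$ for all $z \in S$.
\end{itemize}
In particular, $S$ is aligned if and only if $S^*$ is.
\end{lemma}

\begin{proof}
Sets of positive operators are aligned, so (i) implies (ii). Given (ii), the rule $\sum |z_k|\eta_k \mapsto \sum z_k\eta_k$ is isometric, and extending it by zero gives (iii). Given (iii), we have $d^*d|z| = |z|$ for $z \in S$. Define isometries into $H \oplus K$ by $V_1\xi = (\xi,0)$ and $V_2\eta = (d\eta, (1-d^*d)\eta)$. Then $z \mapsto V_1zV_2^*$ is a one-to-one ternary morphism, and it takes $z \in S$ to $V_2|z|V_2^* \geq 0$. Finally, (i) is symmetric under adjoints.
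\end{proof}

Let $\ell \in I_{11}$ and $\rho \in I_{22}$ be the left and right support projections of $\cc_1$. Thus $\ell = 1$ means that no nonzero $a \in I_{11}$ satisfies $a\cc_1 = (0)$.

\begin{lemma} \label{supp}
There is a unique $u \in I(X)$ with $u^*u = \rho$ and $u|c| = c$ for all $c \in \cc_1$. We have $uu^* = \ell$, and $x = u|x|$ and $|x| = \rho|x|$ for all $x \in \cc_n$. Also $\phi_{12}(1)\rho = u$ for every boundary map of every C*-cover.
\end{lemma}

\begin{proof}
Let $\Phi$ be a boundary map for a C*-cover $i$, and put $d = \phi_{12}(1)$. If $x = [x_{kl}] \in \cc_n$ then $i(x) = |i(x)|$. Hence the elements $i(x_{kl})E_{22}$ lie in the C*-algebra generated by the copy of $\cS(X)$, and $|x| = [\phi_{22}(i(x_{kl}))]$ by Lemma \ref{mult}. Applying $\Phi$ to $E_{12} \cdot i(x_{kl})E_{22}$ gives $d|x| = x$. The diagonal entries of the positive matrix $|x|$ are the $|x_{kk}|$, so $|x| = \rho|x|$.

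For $c \in \cc_1$ we get $|c|(1-d^*d)|c| = 0$. Since $d$ is a contraction, $(1-d^*d)|c| = 0$, and so $(1-d^*d)\rho = 0$. Thus $u = d\rho$ has the first two properties. If $u'$ does too, then $u - u'$ annihilates each $|c|$, hence $\rho$, so $u = u'$. Finally $uu^*c = c$ gives $uu^* \geq \ell$, and $(1-\ell)u|c| = 0$ gives $\ell u = u$.
\end{proof}

We call $u$ the \emph{support tripotent} of $\cc$. It is \emph{unitary} if $\ell = 1$ and $\rho = 1$. Note that $|c| = u^*c$ and $|c^*| = cu^*$ are additive functions of $c \in \cc_1$.

The next lemma says that the states at which matrices over $X$ attain their norms detect the order of $I_{22}$.

\begin{lemma} \label{peak}
Let $h \in M_N(I_{22})$ be selfadjoint. Suppose that for every $w \in M_k(X)$ of norm one, and all scalar matrices $\beta_1, \dots, \beta_m \in M_{N,k}$, there is a state $\omega$ of $M_k(I_{22})$ with
$$\omega(w^*w) = 1 \qquad \text{and} \qquad \sum\nolimits_s \omega(\beta_s^* h \beta_s) \leq 0 .$$
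Then $h \leq 0$.
\end{lemma}

\begin{proof}
Fix $w$, and let $F$ be the weak* compact convex set of states with $\omega(w^*w) = 1$. Given $\beta_1, \dots, \beta_m$, the image of $F$ under $\omega \mapsto (\omega(\beta_s^*h\beta_s))_s$ meets $(-\infty,0]^m$. Otherwise a separating functional would give $t_s \geq 0$ with $\sum t_s\omega(\beta_s^*h\beta_s) > 0$ throughout $F$, contrary to the hypothesis for the $\sqrt{t_s}\beta_s$. By compactness there is one $\omega \in F$ with $\omega(\beta^*h\beta) \leq 0$ for all $\beta \in M_{N,k}$.

Extend $\omega$ to $M_k(\cI)$ by compression. The GNS construction gives a unital representation $\pi$ of $\cI$, on a space $H_1 \oplus H_2$ split according to the corners, such that $\omega$ is the vector state of some $\eta = (\eta_1, \dots, \eta_k) \in H_2^k$. Let $L$ be the span of $\eta_1, \dots, \eta_k$, and let $\Psi_w$ be the compression of $\pi$ to $H_1 \oplus L$. The vectors $\beta\eta$ fill out $L^N$, so $\Psi_w(h) \leq 0$. Also $\|\Psi_w(w)\| \geq \|\pi(w)\eta\| = 1$.

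The ucp map $\Psi = \oplus_w \Psi_w$ preserves corners and is completely isometric on $X$. By Paulsen's lemma \cite[Lemma 1.3.15]{BLM} it is a complete order embedding on $\cS(X)$, and hence on $\cI$. Since $\Psi(h) \leq 0$, we have $h \leq 0$.
\end{proof}

\begin{corollary} \label{rig}
\begin{itemize}
\item[(1)] If $0 \leq b \in I_{22}$, and $w^*w + b \otimes I_k \leq 1$ for all $k$ and all $w \in {\rm Ball}(M_k(X))$, then $b = 0$.
\item[(2)] If $e \in I_{22}$ is a projection with $\|we\| = \|w\|$ for all matrices $w$ over $X$, then $e = 1$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\|w\| = 1$. In (1), every state with $\omega(w^*w) = 1$ vanishes on $b \otimes I_k$, and hence on each $\beta^*b\beta$. So Lemma \ref{peak} applies to $h = b$. In (2), a state with $\omega(ew^*we) = 1$ has $\omega(e \otimes I_k) = 1$ and $\omega(w^*w) = 1$. So the lemma applies to $h = 1-e$.
\end{proof}

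\section{The largest cone on the Shilov boundary}

A \emph{ternary cover} is a completely positive complete isometry $i$ of $X$ into a C*-algebra $B$, together with the TRO $W$ generated by $i(X)$ and the cone $W_+ = W \cap B_+$. No minimality is assumed. One ternary cover \emph{dominates} another if a (completely) positive ternary morphism carries the first embedding to the second. Each natural cone on $\cT(X)$ containing $\cc_1$ makes $\cT(X)$ a ternary cover. Define
$$\pp = \{ z \in \cT(X) : z^*c = |z||c| \text{ for all } c \in \cc_1 \} .$$

We shall use a theorem of Ando and Hayashi \cite[Theorem 2.3]{AH}: if Hilbert space operators satisfy $|z+w| = |z|+|w|$, then $z = d|z|$ and $w = d|w|$ for a single partial isometry $d$.

\begin{theorem} \label{tern}
The set $\pp$ is the union of the natural cones of $\cT(X)$ containing $\cc_1$, and $\theta(W_+) \subset \pp$ for every ternary cover $W$. The following are equivalent:
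\begin{itemize}
\item[(i)] Some ternary cover is dominated by every ternary cover.
\item[(ii)] $\pp$ is a natural cone.
\item[(iii)] $\pp + \pp \subset \pp$ and $\pp \cap (-\pp) = (0)$.
\end{itemize}
The cover in {\rm (i)} is then $\cT(X)$ with the cone $\pp$. These conditions hold if $\ell = 1$ or $\rho = 1$.
\end{theorem}

\begin{proof}
An element $z$ lies in $\pp$ exactly when $\{z\} \cup \cc_1$ is aligned. So the first sentence follows from Lemma \ref{align} and the fact that $\theta$ preserves aligned sets. It is now clear that (ii) implies (i) and (iii).

(i) $\Rightarrow$ (ii) \ Let $W$ be dominated by every ternary cover. For each natural cone containing $\cc_1$ we obtain a positive ternary morphism $\cT(X) \to W$. It is inverse to $\theta$, since both composites fix the generators. Hence $\pp \subset \theta(W_+) \subset \pp$, and $\theta(W_+)$ is natural.

(iii) $\Rightarrow$ (ii) \ Let $z, w \in \pp$, and put
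$$a = |z| + |w| - |z+w|, \qquad b = |z^*| + |w^*| - |z^*+w^*| .$$
As $z+w \in \pp$, we have $a|c| = z^*c + w^*c - (z+w)^*c = 0$ for $c \in \cc_1$. By symmetry $b|c^*| = 0$, and so $bc = 0$. Thus each $y \in b\cT(X)a$ satisfies $y^*c = 0 = |y||c|$, and so lies in $\pp \cap (-\pp) = (0)$. It follows that every irreducible representation of the linking algebra of $\cT(X)$ annihilates $a$ or $b$. By the theorem of Ando and Hayashi, and Lemma \ref{align}, the images of $z$ and $w$ are aligned in either case. Therefore $z^*w = |z||w|$. So $\pp$ lies in a natural cone, which in turn lies in $\pp$.

Finally, suppose that $\rho = 1$ and $z \in \pp$. Then $(z^*u - |z|)|c| = 0$ for all $c \in \cc_1$, so $z^*u = |z|$. Expanding $(u|z|-z)^*(u|z|-z)$ gives $z = u|z|$. Thus $\pp$ is aligned, and (ii) follows as before. The case $\ell = 1$ is the mirror image.
\end{proof}

{\bf Remark.} It follows that $\cT^o(X)$ itself has the unrestricted universal property if and only if its open tripotent $v$ is maximal. Allowing a larger cone gives more. If $X = C([0,1])$ and $\cc_1$ is the ray through the function $t$, then $\cT^o(X)_+$ consists of the positive functions vanishing at $0$, whereas $\pp = C([0,1])_+$.

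\medskip

The set $\pp \cap (-\pp)$ consists of the elements of $\cT(X)$ orthogonal to $\cc_1$. One might expect its vanishing to be sufficient in Theorem \ref{tern}, but it is not. Our example rests on a phenomenon found by Kaad and Skeide \cite{KS}: a nonzero module map may have a kernel with zero orthogonal complement. We construct the version that we need.

\medskip

{\bf Example.} Let $\sigma(t) \in L^2([0,1])$ be the function $\vartheta \mapsto e^{i\vartheta/t}$ if $t \neq 0$, and let $\sigma(0) = 0$. Choose $(t_k)$ dense in $[0,1]$, and define
$$\zeta(t) = \tfrac12 \big( 1, \, 2^{-1}\sigma(t-t_1), \, 2^{-2}\sigma(t-t_2), \dots \big) \in H = \Cdb \oplus \bigoplus\nolimits_k L^2([0,1]) .$$
Then $\|\zeta(t)\|^2 \leq 1/3$, and $\zeta$ is weakly continuous but is not norm continuous at any $t_k$. On the Hilbert $C([0,1])$-module $F = C([0,1],H)$, with inner product linear in the second variable, $\lambda(\xi) = \langle \zeta, \xi \rangle$ defines a module map into $C([0,1])$. Let $F_0$ be its kernel, and put $\xi_0 = (1,0,0,\dots)$. If $\eta \perp F_0$, then testing against $\xi - 2\xi_0\lambda(\xi) \in F_0$ shows that $\eta = \mu\zeta$ for a continuous scalar function $\mu$. Continuity of $\eta$ forces $\mu(t_k) = 0$ for all $k$. Thus $F_0^\perp = (0)$.

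Let $G$ be the Hausdorff completion of $F \oplus F$ for the form
$$\langle (\xi,\xi'), (\eta,\eta') \rangle = \langle \xi+\xi', \eta+\eta' \rangle - \overline{\lambda(\xi)}\lambda(\eta') - \overline{\lambda(\xi')}\lambda(\eta) ,$$
which is positive because $\|\zeta(t)\| \leq 1$. The two inclusions $d, d' : F \to G$ are isometric module maps, and they agree exactly on $F_0$. Let $X = \cT(X)$ be the TRO $\Kdb(F,G)$ of compact module maps, with $\cc_1 = d\,\Kdb(F_0)_+ = d'\,\Kdb(F_0)_+$. The aligned sets $d\,\Kdb(F)_+$ and $d'\,\Kdb(F)_+$ contain $\cc_1$, so they lie in $\pp$. For suitable $a \in \Kdb(F)_+$ the elements $da$ and $d'a$ are distinct, yet both have modulus $a$. By Lemma \ref{align}\,(iii), $\pp$ is not natural. On the other hand, if $z \in \pp \cap (-\pp)$ then $zF_0 = (0)$, so $z^*G \subset F_0^\perp$ and $z = 0$.

\section{Ordered operator spaces and the C*-envelope}

For $c \in \cc_1$ put $e_c = |c^*|(1+|c^*|)^{-1}$, and for $x \in M_n(X)$ define
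$$\|x\|_{\cc} = \sup \{ \|e_c x\| : c \in \cc_1 \} \leq \|x\| .$$

\begin{lemma} \label{semi}
\begin{itemize}
\item[(1)] Represent $\cT(X)$ faithfully in $B(K,H)$, and let $P$ be the projection onto the closed span of $\cc_1K$. Then $\|x\|_{\cc} = \|Px\|$. In particular $\|x\|_{\cc} = \|vv^*x\|$, where $v$ is the open tripotent of $\cT^o(X)$.
\item[(2)] $\ell = 1$ if and only if $\|x\|_{\cc} = \|x\|$ for all matrices $x$ over $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) \ Since $|c^*|$ is additive in $c$, and $t(1+t)^{-1}$ is operator monotone, the $e_c$ form an increasing net. We have $e_c = e_cP$, and $e_{mc}$ tends strongly to the range projection of $c$ as $m \to \infty$. So $e_c \to P$ strongly, which gives the formula. In the universal representation $P = vv^*$.

(2) \ Represent $\cI$ faithfully on $H \oplus K$, so that $P \leq \ell$. If $\|Px\| = \|x\|$ for all $x$, then $\|\ell x\| = \|x\|$, and $\ell = 1$ by Corollary \ref{rig}\,(2). Conversely, suppose that $\ell = 1$, and let $\Phi$ be a ucp projection of $B(H \oplus K)$ onto $\cI$. This is an $\cI$-bimodule map, so $\Phi(P) \in I_{11}$ and $\Phi(P)c = c$ for $c \in \cc_1$. Hence $\Phi(P)$ is the identity of $I_{11}$, and $\|x\| = \|\Phi(Px)\| \leq \|Px\|$.
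\end{proof}

Next we compute this seminorm without reference to any envelope. The result is in the spirit of the metric characterizations in \cite{BN2}. For a matrix $z$ over $X$ and a scalar matrix $\beta$ of the same width, the norm $\|z^*z + \beta^*\beta\|^{1/2}$ of the column formed from $z$ and $\beta$ equals
$$\inf \{ t > \|\beta\| : \|z(t^2 - \beta^*\beta)^{-1/2}\| \leq 1 \} ,$$
so it depends only on the matrix norms of $X$. Write $x^{(m)}$ for the direct sum of $m$ copies of $x$.

\begin{proposition} \label{metric}
Let $x \in M_n(X)$. Then $\|x\|_{\cc} \leq 1$ if and only if
\begin{equation} \label{ineq}
\left\| \begin{bmatrix} w \\ x^{(m)}\beta \end{bmatrix} \right\| \; \leq \; \left\| \begin{bmatrix} w \\ x^{(m)}\beta + y \\ \beta \end{bmatrix} \right\|
\end{equation}
for all $m, k$, and all $w \in M_k(X)$, $\beta \in M_{mn,k}$ and $y \in M_{mn,k}({\rm Span}\,\cc_1)$.
\end{proposition}

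\begin{proof}
Represent $\cI$ faithfully, and let $P$ be as above. Put $z = x^{(m)}\beta$, $a = z^*z$ and $b = (z+y)^*(z+y) + \beta^*\beta$. Then (\ref{ineq}) says that $\|w^*w + a\| \leq \|w^*w + b\|$. If $\|Px\| \leq 1$ then, since $Py = y$,
$$(z+y)^*(z+y) \geq z^*(1-P)z \geq z^*z - \beta^*\beta .$$
Thus $a \leq b$, and (\ref{ineq}) holds.

Conversely, assume (\ref{ineq}), fix $c \in \cc_1$, and set
$$h = - \begin{bmatrix} 1 & x^*c^{(n)} \\ c^{(n)*}x & c^{(n)*}c^{(n)} \end{bmatrix} \in M_{2n}(I_{22}) .$$
We check the hypothesis of Lemma \ref{peak}. Let $\|w\| = 1$, and let $\delta_1, \dots, \delta_m \in M_{2n,k}$, where $\delta_s$ has upper half $\beta_s$ and lower half $\gamma_s$. Take $\beta$ to be the column of the $\beta_s$, and $y$ the column of the $c^{(n)}\gamma_s$. Multiplying out gives $\sum \delta_s^*h\delta_s = a - b$. For $t > 0$ choose a state $\omega_t$ at which $tw^*w + b$ attains its norm. By (\ref{ineq}) for $\sqrt{t}\,w$ we have $\omega_t(a - b) \leq 0$. Also $\omega_t(w^*w) \geq 1 - \|b\|/t$. A weak* cluster point as $t \to \infty$ is the required state.

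Hence $h \leq 0$. That is, $|\langle x\eta, c^{(n)}\eta' \rangle| \leq \|\eta\| \, \|c^{(n)}\eta'\|$ for all vectors $\eta, \eta'$. So the product of the range projection of $c$ with $x$ is a contraction, and $\|e_cx\| \leq 1$.
\end{proof}

\begin{theorem} \label{main}
Let $X$ be an operator space with an operator space cone $\cc$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has a C*-envelope. That is, there is a C*-cover $\kappa : X \to C$ such that every completely positive complete isometry $i$ of $X$ into a C*-algebra admits a $*$-homomorphism $\pi : C^*(i(X)) \to C$ with $\pi \circ i = \kappa$.
\item[(ii)] The support tripotent $u$ is unitary. That is, $\cc_1$ has zero left annihilator in $I_{11}$ and zero right annihilator in $I_{22}$.
\item[(iii)] The open tripotent $v$ of $\cT^o(X)$ satisfies $\|vv^*x\| = \|x\| = \|xv^*v\|$ for all matrices $x$ over $X$.
\item[(iv)] Every $x \in M_n(X)$ with $\|x\| > 1$ violates one of the inequalities {\rm (\ref{ineq})}, and the same is true in the adjoint space $X^*$.
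\end{itemize}
In this case $\kappa(x) = u^*x$, and $C$ is the C*-subalgebra of $I_{22}$ generated by $u^*X$. Otherwise there are C*-covers $i_t$, $0 \leq t < 1$, no two of which dominate a common C*-cover. So $X$ has either exactly one minimal C*-cover up to isomorphism, or at least continuum many.
\end{theorem}

\begin{proof}
The equivalence of (ii), (iii) and (iv) follows from Lemma \ref{semi}, Proposition \ref{metric}, and their mirror images.

(ii) $\Rightarrow$ (i) \ The map $\kappa(x) = u^*x$ is a complete isometry, and it is completely positive by Lemma \ref{supp}. Let $\Phi$ be a boundary map for a C*-cover $i$. By the same lemma $\Phi(E_{12}) = u$. Since $u^*u = \Phi(E_{22})$ and $uu^* = \Phi(E_{11})$, the element $E_{12}$ lies in the multiplicative domain of $\Phi$. Hence so does $i(x)E_{22} = E_{21} \cdot i(x)E_{12}$, and its image is $u^*x$. Thus $\pi = \phi_{22}$ is a $*$-homomorphism on $C^*(i(X))$, with $\pi \circ i = \kappa$.

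Now suppose that (ii) fails. We construct the covers $i_t$; this will disprove (i) and give the last assertion. By symmetry we may assume that $q = 1 - \ell \neq 0$. Then $qX \neq (0)$ by Corollary \ref{rig}\,(2). Choose a contractive functional $f_0$ on $I(X)$ such that $f(x) = f_0(qx)$ is not zero on $X$. As $qu = 0$, Lemma \ref{supp} shows that $f$ annihilates the entries of every member of $\cc_n$.

Represent $\cI$ faithfully and unitally on $H_1 \oplus H_2$, and let $H = H_1 \oplus H_2 \oplus H_1 \oplus \Cdb$. Define isometries $V_k : H_k \to H$, and a partial isometry $S$ on $H$, by
$$V_1\xi = (\xi,0,0,0), \quad V_2\eta = (u\eta, (1-\rho)\eta, 0, 0), \quad S(\xi,\eta,\xi',\mu) = (0,0,q\xi,0) .$$
Then $V_1^*V_2 = u$, $V_1^*S = 0$, $SV_2 = 0$ and $V_1^*S^*SV_1 = q$. For $0 \leq t < 1$ put
$$i_t(x) = V_1xV_2^* + t f(x) S , \qquad x \in X .$$
The two summands have orthogonal ranges and orthogonal initial spaces, so $i_t$ is a complete isometry. If $x \in \cc_n$ then $i_t(x) = V_2|x|V_2^* \geq 0$. Thus $i_t$ is a C*-cover, with algebra $A_t$ say. Because of the last summand of $H$, we may identify $A_t^+$ with $A_t + \Cdb 1_H$.

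We claim that every boundary map $\Phi$ for $i_t$ satisfies
\begin{equation} \label{inv}
\phi_{11}(i_t(x)^*i_t(x)) = ux^*xu^* + t^2|f(x)|^2 q , \qquad x \in X .
\end{equation}
Extend $\Phi$ to a ucp map $M_2(B(H)) \to \cI$. For $x \in {\rm Ball}(M_n(X))$ we have
$$i_t(x)^*i_t(x) \leq 1 - (1-t^2)(1 - V_2V_2^*) \otimes I_n .$$
Applying $\phi_{22}$ gives $x^*x + (1-t^2)\phi_{22}(1 - V_2V_2^*) \otimes I_n \leq 1$. So $\phi_{22}(1 - V_2V_2^*) = 0$ by Corollary \ref{rig}\,(1). In the same way $\phi_{11}(1 - V_1V_1^*) = 0$. With $V = V_1 \oplus V_2$ we therefore have $\Phi(VV^*) = 1$, so that $\Phi(T) = \Phi(VV^*TVV^*)$ for all $T$. Since $V_1^*i_t(x)V_2 = x$, the ucp map $a \mapsto \Phi(VaV^*)$ on $\cI$ fixes $\cS(X)$. By rigidity it is the identity. Consequently $\Phi(T) = V^*TV$ whenever $V^*TV \in \cI$. Taking $T = i_t(x)^*i_t(x)E_{11}$ proves (\ref{inv}).

Finally, let $\kappa : X \to C$ be any C*-cover, and fix a boundary map $[\psi_{kl}]$ for it. If $i_t$ dominates $\kappa$, then composing with the induced map $M_2(A_t^+) \to M_2(C^+)$ gives a boundary map for $i_t$. So $\psi_{11}(\kappa(x)^*\kappa(x))$ equals the right side of (\ref{inv}). Since $f \neq 0$ and $q \neq 0$, this can happen for at most one $t$.
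\end{proof}

\begin{corollary} \label{cases}
\begin{itemize}
\item[(1)] If $\cc_1$ spans a dense subspace, or if $X$ is a unital operator space and $1 \in \cc_1$, then $X$ has a C*-envelope.
\item[(2)] If $\cT(X)$ is finite dimensional, then $X$ has a C*-envelope if and only if $r(c)$ is unitary in $\cT(X)$ for some $c \in \cc_1$.
\item[(3)] If $X$ is a unital function space with Shilov boundary $\partial X$, then $X$ has a C*-envelope if and only if the common zero set of $\cc_1$ is nowhere dense in $\partial X$.
\end{itemize}
\end{corollary}

\begin{proof}
In (1) we have $\ell x = x = x\rho$ on $X$, and Corollary \ref{rig}\,(2) applies. In (2), $\cT(X) = I(X)$, and the increasing net $(r(c))$ is eventually equal to $u$. In (3), $\cT(X) = C(\partial X)$, and $\|x\|_{\cc}$ is the supremum of $\|x(t)\|$ off the common zero set. This is the norm of $x$ for all $x$ exactly when the complement of that set is dense.
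\end{proof}

{\bf Remarks.} 1) \ The first case of (1) is \cite[Corollary 5.4]{BN}. The second contains the Arveson--Hamana theorem, and it is \cite[Corollary 5.7]{BN} without the spanning hypothesis, with the envelope now universal for all C*-covers.

2) \ Both supports are needed. For the two dimensional column space with $\cc_1 = \Rdb_+e_1$ we have $\rho = 1$ and $\ell \neq 1$. So Theorem \ref{tern} applies, but there is no C*-envelope.

3) \ The annihilators in (ii) cannot be taken in the linking algebra of $\cT(X)$. In the notation of the example in Section 3, let $X = \Kdb(F)$ and $\cc_1 = \Kdb(F_0)_+$. No nonzero element of this C*-algebra annihilates $\cc_1$ on either side. However, represent $X$ on $\oplus_t H$. Then $P$ annihilates each $\zeta(t)$, so the constant projection $x$ onto $\Cdb\xi_0$ has $\|x\|_{\cc} \leq 1/2$.

\section{Spaces with an involution}

In this section $X$ has an involution, the cones $\cc_n$ consist of selfadjoint matrices, and we suppose that there is a $*$-linear C*-cover. We call such covers \emph{$*$-covers}. Minimal $*$-covers are defined as before, and a \emph{$*$-envelope} is a $*$-cover dominated by all $*$-covers. This includes the setting of \cite{CKKP}, where the $*$-envelope is $\partial\cF_1$.

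For a $*$-cover $i : X \to A$ consider the operator system
$$\cR = \{ (\lambda + i(x)) \oplus (\lambda - i(x)) : \lambda \in \Cdb, \ x \in X \} \subset A^+ \oplus A^+ .$$
A scalar unitary conjugates it to a subsystem of the Paulsen system, so it does not depend on $i$. Put $\cM = I(\cR)$, and write the displayed element as $\lambda + x \in \cM$. By rigidity, $\lambda + x \mapsto \lambda - x$ extends to a $*$-automorphism $\Theta$ of $\cM$ of period two. Borrowing a term from \cite{BN}, we call a central projection $r \in \cM$ \emph{antisymmetric} if $r\Theta(r) = 0$. For such $r$ the map
$$\kappa_r(x) = (1-r)x$$
is a $*$-linear complete isometry, since $\|rx\| = \|\Theta(r)x\| \leq \|(1-r)x\|$. Let $p$ be the central support in $\cM$ of the positive parts $c_+$ of the elements $c \in \cc_1$. Then $\Theta(p)$ is the central support of their negative parts, because $c_- = \Theta(c_+)$.

\begin{lemma} \label{g}
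For each $*$-cover $i : X \to A$ there are a central element $0 \leq g \leq 1$ of $\cM$, and a completely positive map $\psi : A \to \cM$, such that
$$g + \Theta(g) = 1, \qquad g\Theta(p) = 0, \qquad \psi(i(x_1) \cdots i(x_m)) = g x_1 \cdots x_m$$
for all $x_1, \dots, x_m \in X$. Moreover $p$ is antisymmetric, and $\kappa_r$ is a $*$-cover for every antisymmetric $r \geq \Theta(p)$.
\end{lemma}

\begin{proof}
Take $\Phi : A^+ \oplus A^+ \to \cM$ as in Lemma \ref{mult}. By averaging we may assume that $\Phi(b \oplus a) = \Theta(\Phi(a \oplus b))$. Put $g = \Phi(1 \oplus 0)$ and $\psi(a) = \Phi(a \oplus 0)$. The first and third formulas are then immediate. Since $1 \oplus 0$ commutes with $\cR$, so does $g$. By rigidity, conjugation by $\exp(\sqrt{-1}\,tg)$ is the identity for all real $t$, so $g$ is central.

If $x \in \cc_n$, then $i(x) \oplus 0$ is the positive part of $i(x) \oplus -i(x)$. Therefore $x_+ = gx$ and $gx_+ = x_+$. For $n = 1$ this gives $(1-g)p = 0$. Applying $\Theta$ yields $g\Theta(p) = 0$, and so $p\Theta(p) = 0$. For general $n$, the diagonal entries of $x_+$ are the $(x_{kk})_+$. Hence $x_+ = px_+$, and $x_- = \Theta(p)x_-$. If $r \geq \Theta(p)$ then $\kappa_r(x) = (1-r)x_+ \geq 0$.
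\end{proof}

\begin{lemma} \label{sign}
If $s$ is a nonzero antisymmetric projection, then there is a selfadjoint $x \in M_n(X)$, for some $n$, with $(1-s)x \leq 1$ and $\|x\| > 1$.
\end{lemma}

\begin{proof}
Let $\tau$ be a $\Theta$-invariant state of $\cM$. It vanishes on $X$, and $\tau(s) \leq 1/2$. So the ucp map $a \mapsto (1-s)a \oplus \tau(a)$, into $(1-s)\cM \oplus \Cdb$, is not isometric on $\cM$. By essentiality it is not a complete order embedding on $\cR$, although it is one-to-one there. Thus there are a scalar matrix $\alpha \geq 0$ and a selfadjoint $y \in M_n(X)$ with $(1-s)(\alpha - y) \geq 0$ but $y \not\leq \alpha$. Take $x = (\alpha+\epsilon)^{-1/2} y (\alpha+\epsilon)^{-1/2}$, with $\epsilon > 0$ small.
\end{proof}

Let $\mathcal P$ be the set of maximal antisymmetric projections $r \geq \Theta(p)$. The supremum of a chain of antisymmetric projections is antisymmetric, so every antisymmetric $r \geq \Theta(p)$ lies under a member of $\mathcal P$.

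\begin{theorem} \label{invol}
The map $r \mapsto \kappa_r$ is a bijection from $\mathcal P$ onto the isomorphism classes of minimal $*$-covers of $X$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has a $*$-envelope.
\item[(ii)] $\Theta$ fixes every central projection of $\cM$ which annihilates $\cc_1$.
\item[(iii)] For each selfadjoint $x \in M_n(X)$ there is a sign $\varepsilon = \pm 1$ such that $\varepsilon\|x\|$ lies in the spectrum of $i(x)$ for every $*$-cover $i$.
\end{itemize}
In this case the $*$-envelope is $x \mapsto (1-\Theta(p))x$.
\end{theorem}

\begin{proof}
We first show that each $*$-cover $i$ dominates some $\kappa_r$ with $r \in \mathcal P$. Let $g$ and $\psi$ be as in Lemma \ref{g}, and let $r_0$ be the support projection of $(\frac12 - g)_+$. Then $r_0 \geq \Theta(p)$. Also $r_0$ is antisymmetric, since $\Theta(r_0)$ is the support of $(g - \frac12)_+$. Choose $r \in \mathcal P$ with $r \geq r_0$. Then $(1-r)g \geq \frac12(1-r)$, so $(1-r)g$ has an inverse $g'$ in $(1-r)\cM$. The bounded map $g'\psi$ takes $i(x_1) \cdots i(x_m)$ to $\kappa_r(x_1) \cdots \kappa_r(x_m)$. It is therefore the required $*$-homomorphism.

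Next let $r \neq r'$ in $\mathcal P$. Then $s = r\Theta(r') \neq 0$, for otherwise $r \vee r'$ would be antisymmetric. Take $x$ as in Lemma \ref{sign}. Applying $\Theta$ gives $(1-\Theta(s))x \geq -1$. Since $s \leq r$ and $\Theta(s) \leq r'$, we obtain
\begin{equation} \label{opp}
\kappa_r(x) \leq 1, \qquad \kappa_{r'}(x) \geq -1, \qquad \|x\| > 1 .
\end{equation}
Hence no $*$-cover is dominated by both $\kappa_r$ and $\kappa_{r'}$. In particular, a $*$-cover dominated by $\kappa_r$ must in turn dominate $\kappa_r$, so $\kappa_r$ is minimal. This proves the first assertion, and shows that (i) holds if and only if $\mathcal P$ is a singleton.

If (i) holds then so does (iii), with the sign read off in the $*$-envelope. If $\mathcal P$ is not a singleton then (iii) fails, by (\ref{opp}).

A central projection annihilates $\cc_1$ exactly when it is orthogonal to $p + \Theta(p)$. Assume (ii), and let $r \in \mathcal P$. Then $r - \Theta(p)$ is orthogonal to $p + \Theta(p)$. So it is both antisymmetric and fixed by $\Theta$, and hence zero. Thus $\mathcal P = \{\Theta(p)\}$. Conversely, suppose that $s_0$ is a central projection orthogonal to $p + \Theta(p)$, with $\Theta(s_0) \neq s_0$. Then $s = s_0(1 - \Theta(s_0))$ is nonzero and antisymmetric. The antisymmetric projections $\Theta(p) + s$ and $\Theta(p) + \Theta(s)$ lie under different members of $\mathcal P$.
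\end{proof}

{\bf Example.} If $\cc_1$ spans densely then no nonzero projection of $\cM$ annihilates it, and we recover \cite[Theorem 2.3]{BKNW}. Now take the zero cone. For $X = \Cdb$ we have $\cM = \Cdb^2$, with $\Theta$ the flip, and there are exactly two minimal $*$-covers, $1 \mapsto \pm 1$. This is the source of the counterexample in \cite[Remark 2.27]{CS}. For the space $X$ of off-diagonal matrices in $M_2$, conjugation by ${\rm diag}(1,-1)$ acts as $-1$ on $X$. So $\cR \cong \Cdb 1 + X$ and $\cM = M_2$, and $M_2$ is the $*$-envelope.

\section{Complete order embeddings}

We now consider any one of our three kinds of covers: ternary covers, C*-covers or $*$-covers. An \emph{order cover} is a cover which is a complete order embedding. As in \cite[Definition 4.3]{BN}, $X$ is \emph{maximally ordered} if every cover is an order cover. It may seem that a universal property for order covers asks for less than one for all covers. In fact it asks for more.

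\begin{theorem} \label{order}
In each of the three settings, an order cover which is dominated by every order cover is dominated by every cover. Consequently, such an order cover exists if and only if $X$ is maximally ordered and the equivalent conditions of Theorem {\rm \ref{tern}}, {\rm \ref{main}} or {\rm \ref{invol}}, respectively, hold.
\end{theorem}

\begin{proof}
Let $\kappa$ be such an order cover, and let $i$ be any cover. For $0 < t \leq 1$ the map $i \oplus t\kappa$ is an order cover, so it dominates $\kappa$. Let $Q$ be a noncommutative $*$-polynomial without constant term in elements of $X$; in the ternary setting take a ternary polynomial. Write $Q(i)$ for its value under $i$. Then
$$\|Q(\kappa)\| \leq \max \{ \|Q(i)\|, \|Q(t\kappa)\| \} .$$
Letting $t \to 0$ gives $\|Q(\kappa)\| \leq \|Q(i)\|$. So $Q(i) \mapsto Q(\kappa)$ extends to a $*$-homomorphism, or a ternary morphism, $\pi$.

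In the ternary setting we must check that $\pi$ is positive. Let $W$ and $W_t$ be the TROs of $i$ and $i \oplus t\kappa$. The first coordinate map $\pi_t : W_t \to W$ is a surjective ternary morphism, hence a quotient map, and $\pi \circ \pi_t$ is positive by hypothesis. Given $z \in W_+$ and $\epsilon > 0$, choose $Q$ with $\|z - Q(i)\| < \epsilon$, and then $t$ with $\|Q(t\kappa)\| < \epsilon$. Lifting $z - Q(i)$ to an element of norm less than $\epsilon$, we find $z \oplus z' \in W_t$ with $\|z'\| < 2\epsilon$. Apply to it the odd continuous function which equals $(s - 2\epsilon)_+$ for $s \geq 0$. This shows that the positive element $(z - 2\epsilon)_+ \oplus 0$ lies in $W_t$. Hence $\pi((z - 2\epsilon)_+) \geq 0$, and letting $\epsilon \to 0$ gives $\pi(z) \geq 0$.

Thus every cover $i$ dominates $\kappa$. If $i(x) \geq 0$ then $\kappa(x) \geq 0$, so $x \in \cc_n$. That is, $X$ is maximally ordered. Conversely, if $X$ is maximally ordered then covers and order covers are the same.
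\end{proof}

Whenever a cover $\kappa$ is dominated by all covers, the cones $\{ x : \kappa(x) \geq 0 \}$ form the largest ordering of the relevant kind containing $\cc$. So $X$ is then maximally ordered if and only if $\kappa$ is a complete order embedding. This extends the second half of \cite[Theorem 5.5]{BN} beyond densely spanning cones.

We finish with the three classes from the introduction. By \cite[Theorem A]{CKKP}, a member $i$ of $\cF_2$ belongs to $\cF_3$ if and only if $\|i(x)_-\| = {\rm dist}(x,\cc_n)$ for all selfadjoint $x \in M_n(X)$ and all $n$.

\begin{corollary} \label{three}
Let $X$ be a closed selfadjoint space of operators with its inherited cones, and put $\kappa(x) = (1 - \Theta(p))x$.
\begin{itemize}
\item[(1)] $\partial\cF_1$ exists if and only if Theorem {\rm \ref{invol}\,(ii)} holds.
\item[(2)] $\partial\cF_2$ exists if and only if, in addition, $\kappa$ is a complete order embedding. In this case $\partial\cF_2 = \partial\cF_1$.
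\item[(3)] $\cF_2 = \cF_3$ if and only if Theorem {\rm \ref{invol}\,(ii)} holds and $\|\kappa(x)_-\| = {\rm dist}(x,\cc_n)$ for all selfadjoint $x \in M_n(X)$ and all $n$.
\end{itemize}
\end{corollary}

\begin{proof}
Only (3) remains. If $\cF_2 = \cF_3$, then $\partial\cF_2$ exists by \cite[Theorem 2.25]{CS}. By (2) it is $\kappa$, which therefore lies in $\cF_3$. Conversely, under the stated conditions every $*$-cover $i$ dominates $\kappa$. Hence ${\rm dist}(x,\cc_n) \geq \|i(x)_-\| \geq \|\kappa(x)_-\| = {\rm dist}(x,\cc_n)$.
\end{proof}

{\bf Closing remark.} Theorem \ref{invol} lists all the minimal covers in the involutive case, and Theorem \ref{main} gives a criterion by norm inequalities in the case without involution. We have not obtained the counterpart of either in the other setting.

\end{document}
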